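\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\bU}{\overline{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Decoding evaluation codes on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decode Reed--Muller-type codes on complete intersections over finite fields, with no hypothesis on the Gr\"obner bases of the vanishing ideal. Let $X$ be a complete intersection of $s$ hypersurfaces of degree $a$, where $a$ is $2$ or a power of the characteristic. For fixed $a$, we correct errors and erasures up to the minimum distance of the corresponding Cartesian code, in time quasi-polynomial in $|X|$. For quadrics this means fewer than $2^{s-d-1}$ errors in degree $d$, in time $|X|^{O(s-d)}$. On an arbitrary complete intersection of bounded degrees, with regularity index $r_0$, we correct a number of errors exponential in $r_0-d$, whereas the Cayley--Bacharach bound is linear in $r_0-d$. The algorithm uses the dual code. It performs majority voting on syndromes with values in a noncommutative algebra of finite global dimension.
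\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Let $K=\mathbb{F}_q$ be a finite field of characteristic $p$, let $S=K[t_1,\ldots,t_s]$, and let $X\subset K^s$ be a set of $N\geq 2$ points with vanishing ideal $I=I(X)$. Evaluating the polynomials of degree at most $d$ on $X$ gives the \textit{Reed--Muller-type code} $C_X(d)\subset K^X$. We write $\delta_X(d)$ for its minimum distance. The \textit{regularity index} $r_0$ is the least $d$ with $C_X(d)=K^X$.

L\'opez, Soprunov and Villarreal \cite{LSV} proved that, if the homogenization $I^h$ is Gorenstein, then there is $\beta\in(K^*)^X$ such that
\begin{equation}\label{duality}
\beta\cdot C_X(d)=C_X(r_0-d-1)^\perp\quad\text{for }-1\leq d\leq r_0,
\end{equation}
where the product is taken coordinatewise. The principal examples are the \textit{complete intersections} of \textit{type} $(d_1,\ldots,d_s)$, that is, the sets for which $I^h$ is generated by $s$ forms of degrees $d_1\leq\cdots\leq d_s$. In that case $N=d_1\cdots d_s$ and $r_0=\sum_i(d_i-1)$. Formula~\eqref{duality} supplies the parity checks of $C_X(d)$. The purpose of this paper is to decode with them.

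Codes on complete intersections were studied in \cite{DRT,GLS,Hansen}. The Cayley--Bacharach theorem gives $\delta_X(d)\geq r_0-d+1$ \cite[Theorem~3.2]{GLS}. One expects $\delta_X(d)$ to be at least the minimum distance of the Cartesian code \cite{LRV} of the same type, which is usually far larger; see \cite[Conjecture~CB12]{EGH}, \cite{MPV,TVT} and \cite[Section~3]{CSS}. Camps Moreno, Salizzoni and San-Jos\'e proved this for $d<d_1$ \cite[Theorem~2.3]{CSS}. Its analogue in characteristic zero follows from the recent proof of the Eisenbud--Green--Harris conjecture by OpenAI \cite{OpenAI}.

Less is known about decoding. Cartesian codes can be decoded up to half their distance \cite{GMR,KK,Reed}. For a general $X$ one has the majority voting of Feng and Rao \cite{Duursma,FR,GMR}, in which each divisor of a standard monomial provides one potential vote. This attains half the Cartesian bound when the initial ideal of $I$ is generated by $t_1^{d_1},\ldots,t_s^{d_s}$. A general complete intersection has no such initial ideal, and counting divisors may guarantee only $\lfloor(r_0-d)/2\rfloor$ errors (Example~\ref{general-example}). For bounded degrees this is logarithmic in the length. We know of no earlier efficient decoder that reaches the Cartesian bound on all complete intersections of quadrics.

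To state our results, we say that a code $C\subset K^X$ is \textit{decoded with designed distance} $\delta$ if the following problem is solved. We are given a word $y\in K^X$ and a set $G\subset X$ of erased positions such that some $c\in C$ satisfies
\begin{equation}\label{promise}
2\,|\supp(y-c)\setminus G|+|G|<\delta,
\end{equation}
and we must find $c$. A \textit{randomized} decoder returns $c$ with probability at least $1/2$ and otherwise reports failure. The input includes the list of points of $X$.

An integer $a\geq2$ is \textit{admissible} if $a=2$ or $a$ is a power of $p$. The set $X$ is \textit{bounded in degree} $a$ if the degree $a$ components of the polynomials of $I$ of degree at most $a$ have no common nontrivial zero over the algebraic closure $\Kb$. For $m\geq 1$ write
\begin{equation}\label{def-delta}
m=k(a-1)+b,\quad 0\leq b<a-1,\qquad\text{and put}\quad \delta_a(m):=(b+1)a^k.
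\end{equation}
In particular $\delta_2(m)=2^m$. Implied constants depend only on $a$, except in Theorem~\ref{all-ci}, where they depend only on $\ell$. Our main result concerns dual codes.

\noindent\textbf{Theorem~\ref{main}.} \textit{Let $a$ be admissible and let $X$ be bounded in degree $a$. Then $C_X(m-1)^\perp$ can be decoded with designed distance $\delta_a(m)$ by a randomized algorithm in time
$$(N\log q)^{O(1)}\,2^{O(s^{a-1}(k+1))},$$
and by a deterministic algorithm in time $(N\log q)^{O(1)}\,2^{O(s^{2a-1}(k+1)^2)}$.}

Together with \eqref{duality}, this extends the decoding of binary and $q$-ary Reed--Muller codes to all complete intersections of the same types.

\noindent\textbf{Theorem~\ref{equal-ci}.} \textit{Let $a$ be admissible, let $X$ be a complete intersection of type $(a,\ldots,a)$, and let $0\leq d<r_0$. Write $d=u(a-1)+v$ with $0\leq v<a-1$. Then $C_X(d)$ can be decoded with designed distance $(a-v)a^{s-u-1}$ in randomized time $2^{O((\log N)^a)}(\log q)^{O(1)}$. For $a=2$ the designed distance is $2^{s-d}$ and the time is $N^{O(s-d)}(\log q)^{O(1)}$.}

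This designed distance is the minimum distance of the Cartesian code, so it is best possible whenever $q\geq a$. For the remaining types we still obtain an exponential radius.

\noindent\textbf{Theorem~\ref{all-ci}.} \textit{Let $X$ be a complete intersection with $2\leq d_i\leq 2\ell$ for all $i$, and let $0\leq d<r_0$. Then $C_X(d)$ can be decoded with designed distance $2^{1+\lfloor(r_0-d-1)/\ell\rfloor}$ in randomized time $2^{O((\log N)^{\ell+1})}(\log q)^{O(1)}$.}

Both theorems also hold deterministically in quasi-polynomial time. For fixed $\ell$ and $\epsilon>0$ and for $d\leq(1-\epsilon)r_0$, the number of errors corrected is thus a positive power of $N$.

The method is as follows. In Section~\ref{algebra-section} we construct a graded algebra $U$, finite over a central polynomial ring, that contains $K^s$ as its degree one part. The function $P\mapsto P^a\in U$ has degree less than $a$ on $X$. Copies of the function $P\mapsto P$ in different tensor factors therefore behave like the coordinates of a Cartesian set, and we can form a matrix of syndromes with the triangular shape that voting requires. Voting also requires the ranks of submatrices to be multiples of the block size. This follows because $U$ has finite global dimension. Sections~\ref{voting-section} and \ref{decoding-section} contain the decoder, and Section~\ref{ci-section} applies it to complete intersections.

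The idea of replacing the coordinates by commuting linear forms with coefficients in a division algebra is due to \cite{OpenAI}. The division algebras there are constructed over $\mathbb{C}$ by topological methods. We use neither that construction nor its consequences, since we need explicit algebras of controlled size over finite fields. For $a=2$ our algebra is a graded Clifford algebra, whose good behavior for base point free systems of quadrics is known; see \cite{AL}. Deducing divisibility of ranks from finite global dimension is a familiar device in the study of group rings \cite{FS}. The count of votes is that of Feng and Rao.

Any decoder implies a bound for the minimum distance, which we record in Corollary~\ref{distance}; our subject, however, is the algorithm. We do not obtain polynomial time, and we do not reach the Cartesian bound for every type. General background can be found in \cite{Eisenbud} for commutative algebra and in \cite{Jacobson} for Lie algebras.

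\section{Preliminaries: vanishing ideals and tests for freeness}\label{prelim-section}

In this section we fix notation and quote the results on which the proofs depend.

For $y\in K^X$ and $f\in S$ we put $\langle y,f\rangle:=\sum_{P\in X}y_Pf(P)$, and we call this a \textit{syndrome} of $y$. Let $J_a(X)\subset S_a$ be the space of degree $a$ components of the polynomials of $I$ of degree at most $a$. Thus each $f\in J_a(X)$ agrees on $X$ with a polynomial of degree less than $a$. The set $X$ is bounded in degree $a$ if and only if $J_a(X)$ has no zero in $\Kb^s\setminus\{0\}$.

\begin{lemma}\label{ci-bounded}
A complete intersection of type $(d_1,\ldots,d_s)$ is bounded in every degree $a\geq d_s$.
\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_s\in S[t_0]$ be the generators of $I^h$. Their common projective zeros over $\Kb$ are the points of $X$, and none of these lies on $t_0=0$. Hence the forms $f_i:=F_i|_{t_0=0}$ have no common nontrivial zero. Now note that $S_{a-d_i}f_i\subset J_a(X)$.
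\end{proof}

\begin{theorem}[{\cite[Corollary~6.15]{LSV}}]\label{LSV-duality}
If $I^h$ is Gorenstein, in particular if $X$ is a complete intersection, then \eqref{duality} holds for some $\beta\in(K^*)^X$.
\end{theorem}

Taking $d=0$ shows that $\beta$ spans $C_X(r_0-1)^\perp$, so it can be computed by linear algebra. We also need two standard facts on rank varieties.

\begin{theorem}\label{detection}
\begin{enumerate}
\item[(a)] {\rm\cite[Section~3]{AAH}} A finitely generated graded module over the exterior algebra of $\Kb^s$ is free if it is free over $\Kb[v]/(v^2)$ for every nonzero $v\in\Kb^s$.
\item[(b)] {\rm\cite{FP,SFB}} Let $\mathfrak{l}$ be a finite-dimensional restricted Lie algebra over $\Kb$, and let $M$ be a finite-dimensional module over its restricted enveloping algebra. Let $\mathcal{V}(M)$ consist of $0$ and of the nonzero $x\in\mathfrak{l}$ such that $x^{[p]}=0$ and $M$ is not free over $\Kb[x]/(x^p)$. Then $\mathcal{V}(M)$ is a closed cone, and $M$ is projective if and only if $\mathcal{V}(M)=\{0\}$.
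\end{enumerate}
\end{theorem}

Let $V=K^s$, with standard basis $x_1,\ldots,x_s$. Let $T=\bigoplus_jT_j$ be its tensor algebra and let $\Gamma^j\subset T_j$ be the space of symmetric tensors. The spaces $S_j$ and $\Gamma^j$ are dual, by the pairing whose value on $f$ and $v^{\otimes j}$ is $f(v)$. Over $\Kb$, the tensors $v^{\otimes j}$ span $\Gamma^j$.

\begin{lemma}\label{symmetric-power}
Work over $\Kb$. Let $0\neq x\in T_j$ with $j\geq1$, and let $n\geq 2$. If $x^{\otimes n}$ is symmetric, then $x^{\otimes n}=v^{\otimes jn}$ for some nonzero $v\in\Kb^s$.
\end{lemma}

\begin{proof}
We may assume $j\geq2$. For a set $A$ of positions, let $\rk_A$ denote the rank of a tensor viewed as a matrix whose rows correspond to the positions in $A$. By symmetry,
$$1=\rk_{\{1,\ldots,j\}}(x^{\otimes n})=\rk_{\{2,\ldots,j+1\}}(x^{\otimes n})=\rk_{\{2,\ldots,j\}}(x)\,\rk_{\{1\}}(x).$$
Hence $x^{\otimes n}\in v\otimes T_{jn-1}$ for some $v$. A symmetric tensor with this property is a multiple of $v^{\otimes jn}$, and the scalar can be absorbed into $v$.
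\end{proof}

\section{An algebra attached to the vanishing ideal}\label{algebra-section}

From now on $a$ is admissible. We put $\pi=2$ if $a=2$ and $\pi=p$ otherwise. In this section we construct the algebra in which the syndromes will take their values. We begin with an algebra that does not depend on $X$. The subscript $+$ denotes the elements of positive degree.

\begin{lemma}\label{universal}
There are a graded quotient $\wU$ of $T$ and a central graded subalgebra $\wZ\subset\wU$ with the following properties.
\begin{enumerate}
\item[(a)] $\wU_j=T_j$ for $j\leq a$.
\item[(b)] $\wZ$ is a polynomial ring in $O(s^a)$ homogeneous variables of degree at least $a$, and $\Gamma^a\subset\wZ$.
\item[(c)] $\wU$ is a free $\wZ$-module with a homogeneous basis $\omega_1=1,\omega_2,\ldots,\omega_D$, where $D=2^{O(s^{a-1})}$ and $\deg(\omega_i)=O(s^{a-1})$.
\item[(d)] Extend scalars to $\Kb$, and let $M$ be a finitely generated graded module over $\bU:=\wU/\wZ_+\wU$ that is not free. Then there is a homogeneous $x\in\wU_+$ such that
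\begin{itemize}
\item $x^\pi$ is a nonzero linear combination of the variables of $\wZ$;
\item if $x^\pi\in\Gamma^a$, then $x^\pi=v^{\otimes a}$ for some nonzero $v\in\Kb^s$;
\item $M$ is not free over $\Kb[x]/(x^\pi)$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $a=2$. Let $\wZ$ be the symmetric algebra of $\Gamma^2$, with $\Gamma^2$ placed in degree two. Let $\wU$ be the Clifford algebra of the quadratic form on the free $\wZ$-module $V\otimes\wZ$ determined by $v\mapsto v\otimes v\in\Gamma^2$. It is free over $\wZ$ on the $2^s$ ordered squarefree monomials in the $x_i$. It is generated by $V$, because the elements $x_i^2$ and $x_ix_j+x_jx_i$ $(i<j)$ form a basis of $\Gamma^2$. Since $\dim\wU_2=\binom{s}{2}+\binom{s+1}{2}=s^2$, we get (a)--(c). The algebra $\bU$ is the exterior algebra of $V$, so (d) follows from Theorem~\ref{detection}(a), with $x=v$.

Now assume that $a>2$ is a power of $p$. Let $\mathfrak{g}$ be the quotient of the free Lie algebra on $V$ by its components of degree greater than $a$, and let $\wU$ be the enveloping algebra of $\mathfrak{g}$. It is a domain, and (a) holds.

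Choose a homogeneous basis $\eta_1,\ldots,\eta_\nu$ of $\mathfrak{g}$. At most $s^j$ of its elements have degree $j$. Let $a_i\geq1$ be the least power of $p$ with $a_i\deg(\eta_i)\geq a$, and put $\zeta_i:=\eta_i^{a_i}$. The element $\zeta_i$ is central, because ${\rm ad}(\zeta_i)={\rm ad}(\eta_i)^{a_i}$ raises degrees by at least $a$ and so vanishes on $\mathfrak{g}$. By the Poincar\'e--Birkhoff--Witt theorem, $\wZ:=K[\zeta_1,\ldots,\zeta_\nu]$ is a polynomial ring, and $\wU$ is free over it on the monomials
$$\eta_1^{\mu_1}\cdots\eta_\nu^{\mu_\nu},\qquad 0\leq\mu_i<a_i.$$
We have $a_i\leq a$ for all $i$, and $a_i=1$ if $\deg(\eta_i)=a$. This gives (c).

Extend scalars to $\Kb$. The space $F$ of primitive elements of $\wU$ is a graded restricted Lie algebra, with basis $\{\eta_i^{p^j}\mid 1\leq i\leq\nu,\ j\geq0\}$. If such a basis element has degree $r$ with $a\leq r<pa$, then it equals $\zeta_i$. Therefore
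\begin{equation}\label{linear}
F_r\text{ is spanned by variables of }\wZ\quad\text{for }a\leq r<pa.
\end{equation}
For $v\in V\otimes\Kb$ the element $v^a=v^{\otimes a}$ lies in $F_a$. Hence $\Gamma^a\subset\wZ$, which completes (b).

The subspace $F_{\geq a}$ is a restricted ideal of $F$ contained in $\wZ_+$. Put $\mathfrak{l}:=F/F_{\geq a}$. The restricted enveloping algebra of $\mathfrak{l}$ maps onto $\bU$. Both algebras have dimension $\prod_ia_i$, so they are isomorphic.

Let $M$ be as in (d). As $\bU$ is local, $M$ is not projective, and so $\mathcal{V}(M)\neq\{0\}$ by Theorem~\ref{detection}(b). Since $M$ is graded, this closed cone is stable under the action of $\Kb^*$ that defines the grading of $\mathfrak{l}$. It therefore contains the lowest homogeneous component of each of its nonzero elements. Choose a nonzero homogeneous element of $\mathcal{V}(M)$, and represent it by $x\in F_j$ with $j<a$.

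The element $x^p\in F_{pj}$ is nonzero, because $\wU$ is a domain, and its image in $\mathfrak{l}$ is zero. Thus $a\leq pj<pa$, and the first assertion of (d) follows from \eqref{linear}. If $x^p\in\Gamma^a$, then $pj=a$ and $x^p=x^{\otimes p}$, so Lemma~\ref{symmetric-power} gives the second assertion. The third holds by the choice of $x$.
\end{proof}

\begin{definition}\label{def-U}
Let $R\subset\Gamma^a$ be the annihilator of $J_a(X)\subset S_a$. We set
$$U:=\wU/R\wU,\qquad Z:=\wZ/R\wZ.$$
\end{definition}

The space $R$ lies in the span of the variables of $\wZ$. Hence $Z$ is again a polynomial ring, $U$ is free over $Z$ on $\omega_1,\ldots,\omega_D$, and $U/Z_+U=\bU$. Also $U_j=T_j$ for $j<a$. We write $[P]\in U_1=V$ for a point $P\in K^s$ regarded as an element of $U$.

Let $f_1,\ldots,f_r$ be a basis of $J_a(X)$, and let $z_1,\ldots,z_r\in\Gamma^a/R\subset Z$ be the dual basis. By construction,
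\begin{equation}\label{power}
[P]^a=f_1(P)z_1+\cdots+f_r(P)z_r\qquad\text{for all }P\in K^s.
\end{equation}

\begin{proposition}\label{regular}
If $X$ is bounded in degree $a$, then the left $U$-module $K=U/U_+$ has a finite graded free resolution.
\end{proposition}

\begin{proof}
The ring $U$ is Noetherian, and minimal graded free resolutions commute with extension of scalars. So we may work over $\Kb$. Let $M$ be the $(\dim Z)$-th syzygy in the minimal resolution of $\Kb$. Since $U$ is free over $Z$, Hilbert's syzygy theorem shows that $M$ is free over $Z$.

We claim that $\overline{M}:=M/Z_+M$ is free over $\bU$. Suppose not, and choose $x$ as in Lemma~\ref{universal}(d). If $x^\pi$ were in $R$, it would equal $v^{\otimes a}$ with $v\neq0$. Then $v$ would be a common zero of $J_a(X)$, contrary to the hypothesis. Hence $x^\pi$ can be taken as one of the variables of $Z$, and
$$Z':=Z[Y]/(Y^\pi-x^\pi)$$
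is a positively graded polynomial ring of the same dimension as $Z$. Letting $Y$ act as $x$ makes $M$ a finitely generated graded $Z'$-module, on which the variables of $Z$ form a regular sequence. By the Auslander--Buchsbaum formula, $M$ is free over $Z'$. Then $\overline{M}$ is free over $Z'/Z_+Z'=\Kb[Y]/(Y^\pi)$, a contradiction. This proves the claim.

Lifting a homogeneous basis of $\overline{M}$ gives a surjection onto $M$ from a free $U$-module. Its source and target are free $Z$-modules of the same rank, so it is an isomorphism. Thus $M$ is free over $U$.
\end{proof}

For $n\geq1$ we put
$$\cU:=U^{\otimes n},\qquad \cZ:=Z^{\otimes n},\qquad \cD:=D^n,$$
the tensor products being over $K$ and graded by total degree. The tensor products of the $\omega_i$ form a $\cZ$-basis of $\cU$, whose first element is $1$. Right multiplication, written in this basis and acting on row vectors, is an algebra homomorphism
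$$\rho\colon\cU\rightarrow{\rm Mat}_{\cD}(\cZ).$$
The first row of $\rho(u)$ lists the coordinates of $u$. For a matrix $A$ over $\cU$, let $\rho(A)$ be the block matrix obtained by applying $\rho$ to each entry. The next result is the reason for introducing $U$.

\begin{theorem}{\rm(Divisibility of ranks)}\label{divisible}
Let $X$ be bounded in degree $a$. Let $A$ be a matrix over $\cU$ whose $(i,j)$ entry is homogeneous of degree $u_i+v_j$, for some integers $u_i,v_j$. Then the rank of $\rho(A)$ over the fraction field of $\cZ$ is a multiple of $\cD$.
\end{theorem}

\begin{proof}
The tensor product of $n$ copies of the resolution in Proposition~\ref{regular} is a finite free resolution of $K$ over $\cU$. Hence ${\rm Tor}_i^{\cU}(K,K)=0$ for $i\gg0$, and the minimal resolution of $K$ as a right module is finite as well. It follows that ${\rm Tor}_i^{\cU}(K,M)=0$ for $i\gg0$ and every left module $M$. As $\cU$ is Noetherian, every finitely generated graded left module has a finite resolution by free modules of finite rank. Its rank over $\cZ$ is then a multiple of $\cD$.

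Apply this to the left module generated by the rows of $A$, which is graded by the hypothesis on degrees. As a $\cZ$-module it is the row space of $\rho(A)$.
\end{proof}

\section{Majority voting with blocks}\label{voting-section}

In this section we adapt the argument of \cite{Duursma,FR} to block matrices and erasures.

Let $L$ be a field. All blocks are $\cD\times\cD$ matrices over $L$. Let $B$ have $\delta\times g$ blocks, and let $H$ have $\delta\times\delta$ blocks $H_{ij}$. For $0\leq i,j\leq\delta$, let $A(i,j)$ be the submatrix of $(B\mid H)$ formed by the first $i$ block rows, all columns of $B$, and the first $j$ block columns of $H$. Put
$$r(i,j):=\rk A(i,j)/\cD.$$

\begin{definition}
A pair $(i,j)$ with $i,j\geq1$ and $i+j=\delta+1$ is a \textit{candidate} if
$$r(i,j-1)=r(i-1,j-1)=r(i-1,j).$$
In that case there are matrices $Y$ and $W$ such that
\begin{equation}\label{schur}
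A(i,j)=\begin{pmatrix}A_0&A_0W\\ YA_0&H_{ij}\end{pmatrix},\qquad A_0=A(i-1,j-1).
\end{equation}
The block $YA_0W$, which does not depend on the choice of $Y$ and $W$, is the \textit{vote} of $(i,j)$.
\end{definition}

The candidates and their votes are determined by $B$ and the blocks $H_{ij}$ with $i+j\leq\delta$.

\begin{lemma}\label{voting}
Assume that
\begin{enumerate}
\item[(a)] all the numbers $r(i,j)$ are integers;
\item[(b)] $r(\delta,\delta)-r(\delta,0)\leq w$, where $2w+g<\delta$;
\item[(c)] the blocks $H_{ij}$ with $i+j=\delta+1$ are all equal to one block $\xi$.
\end{enumerate}
Then more candidates vote for $\xi$ than for all other blocks together.
\end{lemma}

\begin{proof}
For $i,j\geq1$ define
\begin{align*}
\varepsilon(i,0)&:=r(i,0)-r(i-1,0),\\
\varepsilon(i,j)&:=r(i,j)-r(i,j-1)-r(i-1,j)+r(i-1,j-1).
\end{align*}
These integers are nonnegative, because deleting rows cannot increase the dimension of the span of a block column modulo the preceding columns. Moreover
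\begin{equation}\label{sums}
\sum_{j'=0}^{j}\varepsilon(i,j')=r(i,j)-r(i-1,j),\qquad
\sum_{i'=1}^{i}\varepsilon(i',j)=r(i,j)-r(i,j-1),
\end{equation}
and both sums are at most $1$. So each $\varepsilon$ is $0$ or $1$. Call a position with $\varepsilon=1$ a \textit{jump}. There are $r(\delta,0)\leq g$ jumps with $j=0$, and $r(\delta,\delta)-r(\delta,0)\leq w$ jumps with $j\geq1$. Let $\kappa$ be the number of jumps with $j\geq1$ and $i+j\leq\delta$.

Let $N_+$ be the number of candidates that vote for $\xi$, and let $N_-$ be the number of other candidates. By \eqref{sums}, a pair $(i,j)$ with $i+j=\delta+1$ that is not a candidate has a jump $(i,j')$ with $j'<j$ or a jump $(i',j)$ with $i'<i$. A jump in column $0$ accounts for at most one such pair, and each of the $\kappa$ jumps accounts for at most two. Hence
$$N_++N_-\geq\delta-g-2\kappa.$$
For a candidate, \eqref{schur} gives $\rk A(i,j)=\rk A_0+\rk(\xi-YA_0W)$. So a candidate with a wrong vote is a jump, and $\kappa+N_-\leq w$. Therefore
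$$N_+-N_-\geq\delta-g-2(\kappa+N_-)\geq\delta-g-2w>0.\qedhere$$
\end{proof}

\section{Decoding the dual of a Reed--Muller-type code}\label{decoding-section}

In this section $X$ is bounded in degree $a$. We fix $m=k(a-1)+b\geq1$ as in \eqref{def-delta} and put $\delta:=\delta_a(m)$. We use the algebra $\cU$ with $n:=k+1$ factors. For $\theta\in\mathbb{N}^n$ and $P\in X$ let
$$[P]^\theta:=[P]^{\theta_1}\otimes\cdots\otimes[P]^{\theta_n}\in\cU.$$
This element is homogeneous of degree $|\theta|=\sum_j\theta_j$, and $[P]^\theta[P]^{\theta'}=[P]^{\theta+\theta'}$.

Order $\mathbb{N}^n$ by comparing first $|\theta|$, then $\theta_n$, and then lexicographically. This total order, denoted $\prec$, is compatible with addition. Put
$$\gamma:=(a-1,\ldots,a-1,b)\in\mathbb{N}^n,\qquad\text{so that }|\gamma|=m.$$

\begin{lemma}\label{triangular}
If $\theta\prec\gamma$, then the function $P\mapsto[P]^\theta$ agrees on $X$ with a polynomial of degree less than $m$ with coefficients in $\cU$.
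\end{lemma}

\begin{proof}
The function is a polynomial of degree at most $|\theta|$, so we may assume $|\theta|=m$. Then $\theta_n\leq b$, and hence $\theta_1+\cdots+\theta_k\geq k(a-1)$. As $\theta\neq\gamma$, we have $\theta_j\geq a$ for some $j\leq k$. By \eqref{power}, the function $[P]^a$ agrees on $X$ with a polynomial of degree less than $a$. Substituting this polynomial in the $j$-th factor lowers the degree.
\end{proof}

There are exactly $\delta$ vectors $\alpha\in\mathbb{N}^n$ with $\alpha\leq\gamma$ coordinatewise. List them as $\alpha_1\prec\cdots\prec\alpha_\delta$. The map $\alpha\mapsto\gamma-\alpha$ reverses this list, so
\begin{equation}\label{antidiagonal}
\alpha_i+\alpha_j=\gamma\ \text{ if }i+j=\delta+1,\qquad \alpha_i+\alpha_j\prec\gamma\ \text{ if }i+j\leq\delta.
\end{equation}
For $e\in K^X$ and $G\subset X$, consider the following matrices over $\cU$:
$$H(e):=\Big(\sum_{P\in X}e_P[P]^{\alpha_i+\alpha_j}\Big)_{1\leq i,j\leq\delta},\qquad
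B(G):=\big([P]^{\alpha_i}\big)_{1\leq i\leq\delta,\ P\in G}.$$
A $K$-algebra homomorphism $\phi$ from $\cZ$ to a field $L$ is \textit{good} for $(e,G)$ if it preserves the ranks of the $(\delta+1)^2$ submatrices $A(i,j)$ of $\rho(B(G)\mid H(e))$. The inclusion of $\cZ$ in its fraction field is always good.

The next result recovers the syndromes of degree $m$ from those of lower degree.

\begin{proposition}\label{one-step}
Let $e,y\in K^X$ and $G\subset X$ satisfy
$$y-e\in C_X(m-1)^\perp,\qquad 2\,|\supp(e)\setminus G|+|G|<\delta,$$
and let $\phi$ be good for $(e,G)$. Then the most frequent vote for the matrix $\phi\rho(B(G)\mid H(y))$ is $\phi\rho(\xi)$, where $\xi:=\sum_Pe_P[P]^\gamma$. The first row of this block determines $\langle e,f\rangle$ for all $f\in S_m$.
\end{proposition}

\begin{proof}
By \eqref{antidiagonal} and Lemma~\ref{triangular}, the matrices $H(y)$ and $H(e)$ agree in the positions with $i+j\leq\delta$. They therefore give the same candidates and votes. So it suffices to check the hypotheses of Lemma~\ref{voting} for $\phi\rho(B(G)\mid H(e))$, with $g=|G|$ and $w=|\supp(e)\setminus G|$.

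Hypothesis (a) follows from Theorem~\ref{divisible} and the goodness of $\phi$. Hypothesis (c) follows from \eqref{antidiagonal}. For (b), let $\mathbf{c}(P)$ and $\mathbf{r}(P)$ be the column and the row with entries $[P]^{\alpha_1},\ldots,[P]^{\alpha_\delta}$. Then
$$H(e)=\sum_{P\in\supp(e)}e_P\,\mathbf{c}(P)\,\mathbf{r}(P).$$
After applying $\phi\rho$, each summand has rank at most $\cD$. The summands with $P\in G$ have their columns in the column space of $\phi\rho(B(G))$. This proves (b).

It remains to read off the syndromes. All coordinates of $\gamma$ are less than $a$, so $\xi$ lies in
$$U_{\gamma_1}\otimes\cdots\otimes U_{\gamma_n}=T_{\gamma_1}\otimes\cdots\otimes T_{\gamma_n}=T_m.$$
Its coefficient at $x_{i_1}\otimes\cdots\otimes x_{i_m}$ is $\langle e,t_{i_1}\cdots t_{i_m}\rangle$. The variables of $Z$ have degree at least $a$, so the coordinates of $\xi$ in the $\cZ$-basis of $\cU$ belong to $K$. They are unchanged by $\phi$, and they form the first row of $\phi\rho(\xi)$.
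\end{proof}

We can now prove the main theorem.

\begin{theorem}{\rm(Decoding algorithm)}\label{main}
Let $a$ be admissible and let $X$ be bounded in degree $a$. Then $C_X(m-1)^\perp$ can be decoded with designed distance $\delta_a(m)$ by a randomized algorithm in time
$$(N\log q)^{O(1)}\,2^{O(s^{a-1}(k+1))},$$
and by a deterministic algorithm in time $(N\log q)^{O(1)}\,2^{O(s^{2a-1}(k+1)^2)}$.
\end{theorem}

\begin{proof}
Let $c$ satisfy \eqref{promise} and put $e:=y-c$. The algorithm is the following.
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>Input: $X$, $m$, $y$, $G$. Choose a homomorphism $\phi\colon\cZ\rightarrow L$.\\
\>Initialization: $\langle e,\cdot\rangle:=\langle y,\cdot\rangle$ on $C_X(m-1)$.\\
\>for $j=m-1,\ldots,r_0-1$ do\\
\>\>for each $h$ in a fixed basis of $C_X(j+1-m)$ do\\
\>\>\>find $y'\in K^X$ with $\langle y',f\rangle=\langle e,hf\rangle$ for all $f\in C_X(m-1)$;\\
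\>\>\>vote on $\phi\rho(B(G)\mid H(y'))$ to obtain $\langle e,hf\rangle$ for all $f\in S_m$.\\
\>Solve for $e$. If $y-e$ is a codeword satisfying \eqref{promise}, return it.\\
\>If not, or if some step cannot be carried out, report failure.
\end{tabbing}

\textit{Correctness.} Assume that $\phi$ is good for all the pairs $(h\cdot e,G)$ that occur. There are at most $N^2$ of them, since $r_0<N$. Suppose that at stage $j$ we know $\langle e,\cdot\rangle$ on $C_X(j)$. Then $y'$ can be found, because $h\cdot C_X(m-1)\subset C_X(j)$. Since $\supp(h\cdot e)\subset\supp(e)$, Proposition~\ref{one-step} applies to $h\cdot e$ and $y'$. It gives $\langle e,\cdot\rangle$ on $h\cdot C_X(m)$, and these spaces span $C_X(j+1)$. At the end we know $\langle e,\cdot\rangle$ on $K^X$, that is, we know $e$.

Taking $L$ to be the fraction field of $\cZ$ shows that $y$ and $G$ determine $c$. In view of the final test, the algorithm never returns a wrong word, whatever $\phi$ is.

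\textit{Choice of $\phi$.} For $|\theta|\leq2m$, Lemma~\ref{universal}(c) shows that the entries of $\rho([P]^\theta)$ are polynomials of degree $O(ns^{a-1})$. The minors that concern us have order at most $\delta\cD$. So their degrees are bounded by an explicit number $\Lambda=2^{O(ns^{a-1})}$. For $\phi$ to be good for all our pairs, it suffices that it does not annihilate a certain set of at most $N^2(\delta+1)^2$ nonzero minors. This set does not depend on $\phi$.

In the randomized algorithm, let $L$ be the smallest extension of $K$ with at least $2N^2(\delta+1)^2\Lambda$ elements. Send the variables of $\cZ$ to independent uniform elements of $L$. By the Schwartz--Zippel lemma, $\phi$ is good with probability at least $1/2$.

In the deterministic algorithm, let $L=K(\tau)$ and send the $i$-th variable to $\tau^{(\Lambda+1)^{i-1}}$. This map is injective on the polynomials of degree at most $\Lambda$, so it is good. As $\cZ$ has $O(ns^a)$ variables, the resulting polynomials in $\tau$ have degree $2^{O(n^2s^{2a-1})}$.

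\textit{Cost.} The spaces $J_a(X)$ and $R$, and the structure constants of $\mathfrak{g}$, are found by linear algebra in time $(Ns\log q)^{O(1)}$.

For each tensor factor we need the specialized matrices of right multiplication by the generators $\eta_j$. (For $a=2$ read $x_j$ for $\eta_j$.) We tabulate the products $\omega\eta_j$ by increasing length of the basis monomial $\omega$. If $\omega=1$, or if its last letter $\eta_l$ has $l\leq j$, then $\omega\eta_j$ is a basis monomial or a central variable times one. Otherwise write $\omega=\omega'\eta_l$ and use
$$\omega\eta_j=\pm(\omega'\eta_j)\eta_l+\omega'(\eta_l\eta_j\mp\eta_j\eta_l),$$
with the lower signs for $a=2$. The last bracket is a linear combination of generators, or is central. A term of $\omega'\eta_j$ that is as long as $\omega$ has no letter beyond $\eta_l$, so it falls under the first case. All other products on the right have already been tabulated. This takes $(sD)^{O(1)}$ operations in $L$.

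The blocks $\phi\rho([P]^\theta)$ are Kronecker products of powers of linear combinations of these matrices. The rest of the algorithm is linear algebra of size polynomial in $N$, $s^m$, $\delta$ and $\cD$. The last three numbers are $2^{O(ns^{a-1})}$, and both bounds follow.
\end{proof}

\begin{corollary}\label{distance}
Under the hypotheses of Theorem~\ref{main}, every nonzero word of $C_X(m-1)^\perp$ has weight at least $\delta_a(m)$.
\end{corollary}

\begin{proof}
Let $c$ be a codeword of smaller weight. Both $c$ and $0$ satisfy \eqref{promise} for $y=0$ and $G=\supp(c)$. Hence $c=0$, by the uniqueness shown in the preceding proof.
\end{proof}

\section{Decoding codes on complete intersections}\label{ci-section}

In this section we transfer Theorem~\ref{main} to the codes $C_X(d)$. By Theorem~\ref{LSV-duality}, decoding $y$ in $C_X(d)$ is the same as decoding $\beta\cdot y$ in $C_X(r_0-d-1)^\perp$.

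\begin{theorem}\label{equal-ci}
Let $a$ be admissible, let $X$ be a complete intersection of type $(a,\ldots,a)$, and let $0\leq d<r_0$. Write $d=u(a-1)+v$ with $0\leq v<a-1$. Then $C_X(d)$ can be decoded with designed distance $(a-v)a^{s-u-1}$ in randomized time $2^{O((\log N)^a)}(\log q)^{O(1)}$. For $a=2$ the designed distance is $2^{s-d}$ and the time is $N^{O(s-d)}(\log q)^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ci-bounded} we may apply Theorem~\ref{main} with $m=r_0-d=s(a-1)-d$. If $v=0$, then $(k,b)=(s-u,0)$. If $v>0$, then $(k,b)=(s-u-1,\,a-1-v)$. In both cases $\delta_a(m)=(a-v)a^{s-u-1}$. The bounds on the time follow from $N=a^s$ and $k\leq s$, and from $k=s-d$ when $a=2$.
\end{proof}

\begin{remark}
The same proof gives designed distance $\delta_a(r_0-d)$ for every type with $d_s\leq a$. If $j$ of the degrees equal $a$, this is still the Cartesian distance as long as $r_0-d\leq j(a-1)$.
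\end{remark}

To treat all types in all characteristics we use a Veronese embedding. Let $\psi\colon K^s\rightarrow K^{s'}$ be the map whose coordinates are the monomials $t^\mu$ with $1\leq|\mu|\leq\ell$, and put $X':=\psi(X)$. The map $\psi$ is injective, and it identifies $C_{X'}(j)$ with $C_X(j\ell)$.

\begin{lemma}\label{veronese}
If $X$ is bounded in degree $2\ell$, then $X'$ is bounded in degree $2$.
\end{lemma}

\begin{proof}
Let $u_\mu$ be the coordinates of $K^{s'}$, and put $u_0:=1$. Let $(v_\mu)$ be a zero of $J_2(X')$ over $\Kb$, and put $v_0:=0$. The polynomials $u_\mu u_\lambda-u_{\mu'}u_{\lambda'}$ with $\mu+\lambda=\mu'+\lambda'$ vanish on $X'$. Taking their quadratic parts shows that $(v_\mu)_{|\mu|\leq\ell}$ lies on the affine cone over the $\ell$-th Veronese embedding of $\mathbb{P}^s$. As $v_0=0$, there is $x\in\Kb^s$ such that $v_\mu=x^\mu$ for $|\mu|=\ell$ and $v_\mu=0$ for $|\mu|<\ell$.

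Let $f\in I(X)$ have degree at most $2\ell$. Writing each of its monomials as a product $u_\mu u_\lambda$ gives a polynomial of degree at most two that vanishes on $X'$. The value of its quadratic part at $(v_\mu)$ is the value at $x$ of the degree $2\ell$ component of $f$. Hence $x$ is a zero of $J_{2\ell}(X)$, and so $x=0$.
\end{proof}

\begin{theorem}\label{all-ci}
Let $X$ be a complete intersection with $2\leq d_i\leq 2\ell$ for all $i$, and let $0\leq d<r_0$. Then $C_X(d)$ can be decoded with designed distance $2^{1+\lfloor(r_0-d-1)/\ell\rfloor}$ in randomized time $2^{O((\log N)^{\ell+1})}(\log q)^{O(1)}$.
\end{theorem}

\begin{proof}
Put $m:=1+\lfloor(r_0-d-1)/\ell\rfloor$. Then
$$\beta\cdot C_X(d)=C_X(r_0-d-1)^\perp\subset C_{X'}(m-1)^\perp.$$
By Lemmas~\ref{ci-bounded} and \ref{veronese}, Theorem~\ref{main} with $a=2$ decodes the larger code with designed distance $2^m$. The time is $(N\log q)^{O(1)}2^{O(s'm)}$. Finally $s'=O(s^\ell)$, $m=O(s)$ and $s\leq\log_2N$.
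\end{proof}

\begin{remark}
These results also apply to the projective codes of \cite{DRT,GLS,Hansen}. Let $Y\subset\mathbb{P}^s(K)$ be a complete intersection of $N$ points. Over an extension $K'$ with more than $N$ elements, some hyperplane misses $Y$. After extending scalars to $K'$, the codes on $Y$ are monomially equivalent to the codes on an affine complete intersection of the same type, and it suffices to decode those.
\end{remark}

\section{Examples}\label{examples-section}

The first example explains why ordinary coordinates do not suffice. The other two illustrate the decoder.

\begin{example}\label{general-example}
Let $X$ have type $(a,\ldots,a)$ with $s\geq3$ and $a\geq2$. Take a graded monomial order with least variable $t_s$. Then $t_s^j$ is the least monomial of degree $j$, so it is in the initial ideal of $I$ if and only if $t_s^j\in J_j(X)$.

In the Grassmannian of $s$-dimensional subspaces of $S_a$, those containing the $a$-th power of a nonzero linear form have codimension at least
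$$\binom{s+a-1}{a}-s-(s-1)>0.$$
So a general complete intersection does not have initial ideal $(t_1^a,\ldots,t_s^a)$ for any graded order in any linear coordinates.

Such complete intersections occur with all their points rational. Indeed, the systems of equations with $a^s$ distinct solutions, together with an ordering of the solutions, form an \'etale cover of an open subset of an affine space. If $q\geq a$, a Cartesian set is a rational point of this cover. The component through that point is geometrically irreducible. By the Lang--Weil estimate it has rational points outside any given proper closed subset, over all large extensions of $K$.

If $p>r_0$, then the $r_0$-th powers of linear forms span $S_{r_0}$, and $S_{r_0}\neq J_{r_0}(X)$. In general coordinates the monomial $t_s^{r_0-d}$ is therefore standard. It has only $r_0-d+1$ divisors.
\end{example}

\begin{example}
Let $a=2$ and $m=2$, so that $\delta=4$. Write $Z_1$ and $Z_2$ for the functions $P\mapsto[P]^{(1,0,0)}$ and $P\mapsto[P]^{(0,1,0)}$, and put $\sigma(F):=\sum_Pe_PF(P)$. Then
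$$H(e)=\begin{pmatrix}
\sigma(1)&\sigma(Z_2)&\sigma(Z_1)&\xi\\
\sigma(Z_2)&\sigma(Z_2^2)&\xi&*\\
\sigma(Z_1)&\xi&*&*\\
\xi&*&*&*
\end{pmatrix},\qquad \xi=\sigma(Z_1Z_2).$$
By \eqref{power}, the entry $\sigma(Z_2^2)$ is determined by the syndromes of degree at most one. If there is exactly one error and no erasure, the candidates are $(2,3)$ and $(3,2)$. Both vote for $\sigma(1)^{-1}\sigma(Z_1)\sigma(Z_2)=\xi$.
\end{example}

\begin{example}
Let $X$ be any complete intersection of $s=2d+1$ quadrics. By \eqref{duality}, the code $C_X(d)$ has rate $1/2$ and is monomially equivalent to its dual. The Cayley--Bacharach bound gives distance at least $d+2=(\log_2N+3)/2$. Theorem~\ref{equal-ci} decodes this code with designed distance $2^{d+1}=\sqrt{2N}$, in time $N^{O(\log N)}(\log q)^{O(1)}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAH} A. Aramova, L. L. Avramov and J. Herzog, Resolutions of monomial ideals and cohomology over exterior algebras, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

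\bibitem{AL} M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, J. Pure Appl. Algebra \textbf{38} (1985), 159--166.

\bibitem{CSS} E. Camps Moreno, F. Salizzoni and R. San-Jos\'e, Generalized Hamming weights of codes arising from complete intersections, preprint, 2026, arXiv:2608.19978.

\bibitem{Duursma} I. M. Duursma, Majority coset decoding, IEEE Trans. Inform. Theory \textbf{39} (1993), 1067--1070.

\bibitem{DRT} I. M. Duursma, C. Renter\'\i a and H. Tapia-Recillas, Reed--Muller codes on complete intersections, Appl. Algebra Engrg. Comm. Comput. \textbf{11} (2001), 455--462.

\bibitem{Eisenbud} D. Eisenbud, \textit{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems and conjectures, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

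\bibitem{FS} D. R. Farkas and R. L. Snider, $K_0$ and Noetherian group rings, J. Algebra \textbf{42} (1976), 192--198.

\bibitem{FR} G.-L. Feng and T. R. N. Rao, Decoding algebraic-geometric codes up to the designed minimum distance, IEEE Trans. Inform. Theory \textbf{39} (1993), 37--45.

\bibitem{FP} E. M. Friedlander and B. J. Parshall, Support varieties for restricted Lie algebras, Invent. Math. \textbf{86} (1986), 553--562.

\bibitem{GMR} O. Geil, R. Matsumoto and D. Ruano, Feng--Rao decoding of primary codes, Finite Fields Appl. \textbf{23} (2013), 35--52.

\bibitem{GLS} L. Gold, J. Little and H. Schenck, Cayley--Bacharach and evaluation codes on complete intersections, J. Pure Appl. Algebra \textbf{196} (2005), 91--99.

\bibitem{Hansen} J. P. Hansen, Linkage and codes on complete intersections, Appl. Algebra Engrg. Comm. Comput. \textbf{14} (2003), 175--185.

\bibitem{Jacobson} N. Jacobson, \textit{Lie Algebras}, Interscience, New York, 1962.

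\bibitem{KK} J. Y. Kim and S. Kopparty, Decoding Reed--Muller codes over product sets, Theory Comput. \textbf{13} (2017), Paper 21.

\bibitem{LRV} H. H. L\'opez, C. Renter\'\i a and R. H. Villarreal, Affine Cartesian codes, Des. Codes Cryptogr. \textbf{71} (2014), 5--19.

\bibitem{LSV} H. H. L\'opez, I. Soprunov and R. H. Villarreal, The dual of an evaluation code, Des. Codes Cryptogr. \textbf{89} (2021), 1367--1403. Numbering as in arXiv:2012.10016.

\bibitem{MPV} J. Mart\'\i nez-Bernal, Y. Pitones and R. H. Villarreal, Minimum distance functions of complete intersections, J. Algebra Appl. \textbf{17} (2018), 1850204.

\bibitem{OpenAI} OpenAI, Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Reed} I. S. Reed, A class of multiple-error-correcting codes and the decoding scheme, Trans. IRE Prof. Group Inform. Theory \textbf{4} (1954), 38--49.

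\bibitem{SFB} A. Suslin, E. M. Friedlander and C. P. Bendel, Support varieties for infinitesimal group schemes, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\bibitem{TVT} \c{S}. O. Toh\v{a}neanu and A. Van Tuyl, Bounding invariants of fat points using a coding theory construction, J. Pure Appl. Algebra \textbf{217} (2013), 269--279.

\end{thebibliography}

\end{document}
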